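\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathrm{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\def\TC{\mathrm{TC}}
\def\Sq{\mathrm{Sq}}
\def\tr{\mathrm{tr}}
\def\PL{\widetilde{PL}}

\title{Symmetric axial maps, symmetric topological complexity,
and embeddings of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez and Landweber proved that the symmetric topological complexity of
the real projective space $\P^r$ is one more than its embedding dimension, for
$r>15$ and for a few smaller $r$. We show that symmetric axial maps determine
these numbers exactly, which removes the indeterminacy left by Berrick, Feder
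and Gitler. We also extend the theorem to $r=14,15$, by means of a general
nonembedding theorem and a smooth embedding of $\P^{15}$ in $\R^{23}$. Finally
we compute the symmetric topological complexity of $\P^7$ and show that the
theorem does not extend to $r=7$.
\end{abstract}

\section{Main result}\label{mainsec}

Hopf~\cite{Hopf} obtained Euclidean embeddings of real projective spaces from
symmetric nonsingular bilinear maps, and it is natural to ask for a
homotopy-theoretic converse. For immersions the answer is known. When
$r\neq1,3,7$, the immersion dimension of $\P^r$ is determined both by axial
maps~\cite{AGJ} and by topological complexity~\cite{FTY}. This paper proves the
corresponding three-way statement for embeddings. We first fix the notation.

\medskip
A map $\P^r\times\P^r\to\P^n$ is \emph{axial} if it is nontrivial on
$H^1(-;\F)$ along each axis. It is \emph{symmetric} if it is unchanged when the
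two variables are switched. Let $a_S(r)$ be the least $n$ for which a symmetric
axial map exists, and let $E(r)$ be the least $n$ such that $\P^r$ embeds
smoothly in $\R^n$. Let $L(r)$ be the least $n$ for which there is a map
$\P^r\times\P^r-\Delta\to S^{n-1}$ that is equivariant for the switching and
antipodal involutions. The Gauss map of an embedding shows that
$L(r)\le E(r)$.

We write $\TC^S$ for the symmetric topological complexity of Farber and
Grant~\cite{FG}, in the unreduced normalization of~\cite{GL}. We use it only
through the formula
\begin{equation}\label{level}
\TC^S(\P^r)=L(r)+1,
\end{equation}
proved for all $r$ in~\cite[Theorem~1.4]{GL}.

\medskip
The main theorem of Gonz\'alez and Landweber~\cite{GL} says that
$\TC^S(\P^r)=E(r)+1$ for $r>15$ and for $r\in\{1,2,4,8,9,13\}$. The cases
$r=3,10$ were added in~\cite{G11} and the case $r=5$ in~\cite{DGL}, leaving
$r\in\{6,7,11,12,14,15\}$. For axial maps, Berrick, Feder and Gitler~\cite{BFG}
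proved that $E(r)-a_S(r)\in\{0,1\}$ in the metastable range. The value of this
difference is raised as an open problem in~\cite{GL} and again in~\cite{G18},
where it is shown to be $0$ for $r=2^e\ge2$. Our main result is the following.

\begin{theorem}\label{main}
Let $r\ge2$. If $r\notin\{6,7,11,12\}$, then
$$\TC^S(\P^r)-1=a_S(r)=E(r),$$
and for $r=14,15$ the common value is $23$. On the other hand,
$$\TC^S(\P^7)-1=a_S(7)=9<E(7).$$
\end{theorem}

So some restriction on $r$ is necessary. We do not decide the equality with
$E(r)$ for $r=6,11,12$. The other equality has no exceptions beyond $r=1$,
where $a_S(1)=1$ and $L(1)=2$.

\begin{theorem}\label{axial}
For every $r\ge2$, $\TC^S(\P^r)=a_S(r)+1$.
\end{theorem}

The cases $r=14,15$ rest on two general results. Let $\alpha(m)$ be the number
of ones in the binary expansion of $m$.

\begin{theorem}\label{lower}
If $\alpha(m)\ge2$ and $r=2(m+\alpha(m)-1)$, then
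$$L(r)\ge4m-2\alpha(m)+3.$$
In particular $\P^r$ does not embed in $\R^{4m-2\alpha(m)+2}$, even
topologically.
\end{theorem}

Davis~\cite{Davis} showed that this projective space does not immerse in
$\R^{4m-2\alpha(m)}$, and Astey~\cite{Astey} adapted Davis's obstruction to
embeddings, gaining one Euclidean dimension. For particular congruence classes
of $m$ there are further refinements, for instance in~\cite{DM}.
Theorem~\ref{lower} has no congruence condition, and it bounds $L(r)$ outside
the metastable range as well. It is sharp for $m=6$.

\begin{theorem}\label{smoothing}
A closed connected orientable smooth $15$-manifold that has a PL embedding in
$\R^{23}$ has a smooth embedding in $\R^{23}$.
\end{theorem}

Rees~\cite{Rees} constructed a PL embedding of $\P^{15}$ in $\R^{23}$, so
$E(15)\le23$. The previous smooth bound was $24$; see~\cite[Table~1]{G11}.

\medskip
Section~\ref{axialsec} proves Theorem~\ref{axial}, and Section~\ref{lowersec}
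proves Theorem~\ref{lower}. Section~\ref{beyond} contains the proof of
Theorem~\ref{smoothing} and the analysis of $\P^7$, and it ends by assembling
Theorem~\ref{main}.

\section{Symmetric axial maps}\label{axialsec}

Let $F_r$ be the closed $(2r-1)$-manifold of ordered pairs of orthogonal lines
in $\R^{r+1}$. It is an equivariant deformation retract of
$\P^r\times\P^r-\Delta$ (\cite[Section~4.2]{GL}). Let $B_r$ be its orbit space
and $\lambda$ the line bundle of the double cover $F_r\to B_r$. Then
$L(r)\le n$ if and only if $n\lambda$ has a nowhere zero section over $B_r$.
We write $\xi$ for the Hopf line bundle over a projective space.

The proof of Theorem~\ref{axial} has two ingredients. The first is the change
of variables $(x,y)\mapsto(x+y,x-y)$ of~\cite{BFG,GL}, which we apply without
deleting the diagonal. The second is equivariant desuspension in the manner of
Conner and Floyd~\cite{CF}, a device also used for deleted products of cones
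(see~\cite{Sk1}).

A symmetric axial map to $\P^n$ exists precisely when there is a map
$b\colon S^r\times S^r\to S^n$ with
\begin{equation}\label{biskew}
b(x,y)=b(y,x)=-b(x,-y).
\end{equation}
Let $J_r$ be the quotient of $S^r\times S^r$ by
$(x,y)\sim(y,x)\sim(-x,-y)$, with the involution $[x,y]\mapsto[x,-y]$. Maps
satisfying~(\ref{biskew}) are the same as equivariant maps $J_r\to S^n$.

\begin{lemma}\label{cylinder}
$J_r$ is the double mapping cylinder of the two projections
$\P^r\leftarrow F_r\to\P^r$, with the involution
$(\ell_1,\ell_2,t)\mapsto(\ell_2,\ell_1,1-t)$.
\end{lemma}

\begin{proof}
For orthonormal $u,v$ and $t\in[0,1]$, send $([u],[v],t)$ to $[cu+sv,cu-sv]$,
where $c=\cos(\pi t/2)$ and $s=\sin(\pi t/2)$. This is a well defined
equivariant surjection $F_r\times[0,1]\to J_r$. From $[x,y]$ we recover $t$ by
$\langle x,y\rangle=\cos\pi t$. We also recover $[u]=[x+y]$ if $t<1$, and
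$[v]=[x-y]$ if $t>0$. So the identifications are those of the double mapping
cylinder.
\end{proof}

Thus every equivariant map $F_r\to S^{n-1}$ suspends to an equivariant map
$J_r\to S^n$, which sends the two ends of the cylinder to the poles $\pm p$.

\begin{proposition}\label{desuspend}
On equivariant homotopy classes, the suspension
$[F_r,S^{n-1}]_{\Z/2}\to[J_r,S^n]_{\Z/2}$ is surjective for $n\ge r+1$ and
bijective for $n\ge r+2$.
\end{proposition}

\begin{proof}
Let $b\colon J_r\to S^n$ be equivariant. Since $r<n$, its restriction to one
end is homotopic to the constant map $p$. The involution interchanges the
ends, so by equivariant homotopy extension we may assume that they are sent to
$p$ and $-p$. The adjoint of $b$ is then an equivariant map $F_r\to\Omega$.
Here $\Omega$ is the space of paths from $p$ to $-p$, with the involution
$\bar\omega(t)=-\omega(1-t)$.

The meridians give an equivariant inclusion $S^{n-1}\subset\Omega$, and by
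Freudenthal's theorem the pair $(\Omega,S^{n-1})$ is $(2n-3)$-connected. As
$F_r$ is a free $\Z/2$-complex of dimension $2r-1\le2n-3$, the adjoint
compresses equivariantly into $S^{n-1}$, one orbit of cells at a time. This
proves surjectivity.

For injectivity, apply the same two steps to a homotopy between two
suspensions, relative to its initial and final maps. They require $r+1<n$ and
$2r\le2n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axial}]
Suspension gives $a_S(r)\le L(r)$. By~\cite{G18}, $a_S(2^e)=2^{e+1}$ for
$e\ge1$. Since $a_S$ is nondecreasing, $a_S(r)>r$ for all $r\ge2$. Hence
Proposition~\ref{desuspend} gives $L(r)\le a_S(r)$. Now use~(\ref{level}).
\end{proof}

\begin{corollary}
Let $r\ge2$.
\begin{itemize}
\item[(a)] The symmetrized topological complexity $\TC^\Sigma(\P^r)$
of~\cite{BGRT} equals $\TC^S(\P^r)$, when both are normalized in the same way.
\item[(b)] If $2n>3(r+1)$, the isotopy classes of smooth embeddings
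$\P^r\subset\R^n$ correspond bijectively to the homotopy classes of maps
$S^r\times S^r\to S^n$ satisfying~{\em(\ref{biskew})}.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), use the inequalities $a_S(r)+1\le\TC^\Sigma(\P^r)\le\TC^S(\P^r)$
of~\cite{G18}. For (b), Haefliger's theorem~\cite{H62} identifies the set of
isotopy classes with $[F_r,S^{n-1}]_{\Z/2}$.
\end{proof}

\section{A nonembedding theorem}\label{lowersec}

Throughout this section
$$a=m+\alpha(m)-1,\qquad k=2m-\alpha(m)+1.$$
We have to show that $2k\lambda$ has no nowhere zero section over $B_{2a}$. The
obstruction will be found on the larger space $B_{2a+1}$.

\subsection{Reduction to an Euler class}

A pair of orthogonal lines has two \emph{bisectors} in the plane that it spans.
Let $B_r'\subset B_r$ be the closed set of pairs with a bisector in
$\P^{r-1}$. It contains $B_{r-1}$. Let $\xi^\perp$ be the orthogonal complement
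of $\xi$ in $\P^{r-1}\times\R^r$.

\begin{lemma}\label{strata}
$B_r'-B_{r-1}$ is the total space of $\xi^\perp$, and $\lambda\cong\xi$ over
it. The space $B_r-B_r'$ is homeomorphic to $\P^{r-1}\times\R^r$, and
$\lambda$ is trivial over it.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector of $\R^{r+1}$. A plane not contained in $\R^r$
is uniquely of the form $\ell\oplus\R(e+w)$, with $\ell\in\P^{r-1}$ and
$w\in\R^r$ orthogonal to $\ell$. Exactly one pair in this plane has $\ell$ as a
bisector, and ordering that pair amounts to orienting $\ell$.

In every other pair, exactly one line makes an angle less than $\pi/4$ with
$e+w$. It is spanned by $e+w+t$ for a unique $t\in\ell$ with $|t|<|e+w|$. So
these pairs form the total space of $\xi^\perp\oplus\xi$, and each has a
preferred ordering.
\end{proof}

Let $h^*$ be the $2$-periodic Morava $E$-theory of a height two formal group
over $\F$. Choose a complex orientation, and place all Thom and Euler classes
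in degree zero. The coefficient ring is $h^0=\Z_2[[v]]$, where $\Z_2$ denotes
the $2$-adic integers, and $h^1=0$. The $2$-series is
$$[2](x)=x\langle x\rangle,\qquad\langle x\rangle=2+vx+\cdots,$$
and modulo $(2,v)$ it is a unit times $x^4$. We use these standard facts:
\begin{itemize}
\item $h^*(\P^\infty)=h^*[[x]]/[2](x)$ is free over $h^*$, so the K\"unneth
formula holds for products with $\P^\infty$.
\item The transfer of $1$ along $S^\infty\to\P^\infty$ is $\langle x\rangle$.
\item $h^1(\P^{2a})=0$ and $h^1(\P^{2a+1})\cong h^0$.
\end{itemize}
Let $u$ be the Euler class of $\lambda\otimes\C$.

\begin{proposition}\label{euler}
For every $m\ge1$, $u^k\neq0$ in $h^0(B_{2a+1})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that $2k\lambda$ has a nowhere zero section over $B_{2a}$. It defines a
relative Euler class $\tilde e\in h^0(B_{2a+1},B_{2a})$ which maps to $u^k$.
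By Proposition~\ref{euler}, it suffices to show that $\tilde e=0$.

By Lemma~\ref{strata} there is a cofibration
$$T\longrightarrow B_{2a+1}/B_{2a}\longrightarrow\Sigma^{2a+1}\P^{2a}_+,$$
where $T$ is the Thom space of $\xi^\perp$ over $\P^{2a}$. Adding the complex
line bundle $2\xi$ to $\xi^\perp$ gives $\R^{2a+1}\oplus\xi$, whose Thom space
is $\Sigma^{2a+1}\P^{2a+1}$. Hence $\tilde h^0(T)\cong h^1(\P^{2a+1})$. Since
$h^1(\P^{2a})=0$, the group $h^0(B_{2a+1},B_{2a})$ is torsion-free.

The same cofibration shows that $H^*(B_{2a+1},B_{2a};\mathbb{Q})$ is
concentrated in degrees $2a+1$ and $4a$. But $4a-2k=6(\alpha(m)-1)\neq0$, so the
rational relative Euler class is zero. The Chern--Dold character of $\tilde e$
is a multiple of that class. Therefore $\tilde e$ is torsion, and hence zero.
\end{proof}

\subsection{Relations in $h^0(B_{2a+1})$}

Let $G$ be the dihedral group of signed $2\times2$ permutation matrices, and
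$\rho$ its standard representation. Then $B_r$ is the quotient by $G$ of the
Stiefel manifold of $2$-frames in $\R^{r+1}$. Let $V\subset G$ be the diagonal
subgroup, let $V'$ be generated by $-1$ and the transposition, and let
$Z=V\cap V'=\{\pm1\}$. The bundle $\lambda$ comes from the character of $G$
with kernel $V$, so we may regard $u$ as an element of $h^0(BG)$.

Over each of $V$ and $V'$ we have $\rho=\xi_1\oplus\xi_2$. For $V$ these are
the coordinate axes, and for $V'$ they are spanned by $(1,-1)$ and $(1,1)$.
In both cases let $x,y,z$ be the Euler classes of the complexifications of
$\xi_1$, $\xi_2$, $\xi_1\otimes\xi_2$. Both $h^0(BV)$ and $h^0(BV')$ are then
$h^0[[x,y]]/([2](x),[2](y))$, and conjugation in $G$ induces the involution
$\tau$ that switches $x$ and $y$. The Euler class $d$ of $\rho\otimes\C$
restricts to $xy$ on both subgroups. The class $u$ restricts to $0$ on $V$ and
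to $z$ on $V'$.

\begin{lemma}\label{kernel}
Every element in the kernel of $h^0(BG)\to h^0(B_{2a+1})$ has the form
$$d^{a+1}c+\tr_V^G(x^{a+1}g)+\tr_{V'}^G(x^{a+1}g')$$
with $c\in h^0(BG)$, $g\in h^0(BV)$ and $g'\in h^0(BV')$.
\end{lemma}

\begin{proof}
Put $N=2a+2$, and view $N\rho$ as the space of pairs $(w_1,w_2)$ of vectors in
$\R^N$. Consider the open subsets $U_1\supset U_2\supset U_3$ where,
respectively, some $w_i$ is nonzero, both are nonzero, and the two are linearly
independent. In Borel cohomology, $h^*_G(U_3)=h^*(B_{2a+1})$. We treat the three
restriction maps in turn.

By the Gysin sequence, the kernel of $h^0(BG)\to h^0_G(U_1)$ is $(d^{a+1})$.

The set $U_1-U_2$ has two components, interchanged by $G$. One is $N\xi_2-0$,
with stabilizer $V$ and normal bundle $N\xi_1$. By excision, the kernel of
$h^0_G(U_1)\to h^0_G(U_2)$ consists of transfers from $V$ of classes supported
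on this component. The map $h^0(BV)\to h^0_V(N\xi_2-0)$ is onto, by the Gysin
sequence and because $h^1(BV)=0$. So this kernel consists of restrictions of
classes $\tr_V^G(x^{a+1}g)$.

Similarly, the kernel of $h^0_G(U_2)\to h^0_G(U_3)$ consists of transfers from
$V'$ of classes supported on $S=\{w_2=tw_1\neq0,\ t>0\}$. This set deformation
retracts onto $S_0=\{w_1=w_2\neq0\}$, which has normal bundle $N\xi_1$ in $U_2$
and normal bundle $\lambda$ in $S$. As before, classes supported on $S_0$ map
to restrictions of classes $x^{a+1}g'$. It remains to see that
\begin{equation}\label{supports}
h^0_{V'}(U_2,U_2-S_0)\longrightarrow h^0_{V'}(U_2,U_2-S)
\end{equation}
is onto.

The Borel construction on $S_0$ is $\P^{N-1}\times\P^\infty$, with $\lambda$
the Hopf bundle of the second factor. If $\mu$ is the normal bundle of $S$,
then~(\ref{supports}) is induced on Thom spaces by
$\mu\subset\mu\oplus\lambda=N\xi_1$. Use the cofibration
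$S(\lambda)_+\to S^0\to S^\lambda$ and the Thom isomorphism for $N\xi_1$. They
identify the cokernel of~(\ref{supports}) with the kernel of the transfer
$$h^1(\P^{N-1}\times S^\infty)\longrightarrow h^1(\P^{N-1}\times\P^\infty).$$
This transfer is the exterior product with $\langle u\rangle$. It is injective,
because $\langle u\rangle$ is nonzero modulo $(2,v)$ and so belongs to a basis
of $h^0(\P^\infty)$.

Given an element that vanishes on $U_3$, we can therefore subtract a class
$\tr_{V'}^G(x^{a+1}g')$ to make it vanish on $U_2$, and then a class
$\tr_V^G(x^{a+1}g)$ to make it vanish on $U_1$. The remainder is a multiple
of $d^{a+1}$.
\end{proof}

\subsection{The calculation}

We test these relations in the ring
$$R=h^0[[x,y]]\Big/\Big(\langle x\rangle,\
\frac{\langle x\rangle-\langle y\rangle}{x-y}\Big).$$
This is Drinfeld's ring of level two structures, familiar from~\cite{HKR}. It
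is a quotient of $h^0(BV)$ and of $h^0(BV')$, and $\tau$ acts on it. The two
defining relations are congruent to $2$ and $v$ modulo $(x,y)$. Hence $R$ is a
regular local ring with parameters $x,y$ and residue field $\F$. In particular
it is a unique factorization domain.

The class $z$ is the formal sum of $x$ and $y$. As $[2](y)=0$, it is also their
formal difference, so it is a unit times $x-y$. Thus $z$ is prime in $R$.

The next lemma is a form of the calculation behind Davis's
theorem~\cite{Davis}. We give a direct proof.

\begin{lemma}\label{davis}
In $R$ we have $z^{k-1}\notin(x^a,y^{a+1})$.
\end{lemma}

\begin{proof}
The series $[2](t)$ has Weierstrass degree four and has the distinct roots
$0,x,y,z$ in $R$. Comparing linear coefficients gives
$2=\varepsilon xy(x-y)$ for a unit $\varepsilon$. By Hensel's lemma
$\varepsilon$ has a cube root. Put $X=\varepsilon^{1/3}x$,
$Y=\varepsilon^{1/3}y$ and $f=XY(X-Y)$. The surjection
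$\Z_2[[X,Y]]/(2-f)\to R$ is an isomorphism, since both rings are regular of
dimension two.

Suppose that $(X-Y)^{k-1}=(2-f)p$ in $\Z_2[X,Y]/(X^a,Y^{a+1})$. After inverting
$2$ we find
$$p=\sum_{j\ge0}2^{-j-1}(XY)^j(X-Y)^{k-1+j}.$$
Only the term $j=\alpha(m)-1$ contributes to the coefficient of $X^{a-1}Y^a$,
and it contributes $\pm2^{-\alpha(m)}\binom{2m-1}{m}$. The exponent of $2$ in
$\binom{2m-1}{m}$ is $\alpha(m)-1$. So this coefficient is not in $\Z_2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{euler}]
If the proposition fails, Lemma~\ref{kernel} gives
\begin{equation}\label{relation}
u^k=d^{a+1}c+\tr_V^G(x^{a+1}g)+\tr_{V'}^G(x^{a+1}g')
\end{equation}
in $h^0(BG)$. We restrict this equation to $Z$, $V$ and $V'$, using the double
coset formula. A transfer from $Z$ to $V$ or $V'$ is annihilated by $z$, so it
vanishes in the domain $R$.

Restrict first to $Z$ and pass to $R_0=h^0[[x]]/\langle x\rangle$. This ring is
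regular with parameters $x,v$, and in it $2=xw$ with $w\equiv-v\pmod x$.
Equation~(\ref{relation}) becomes
$$0=x^{2a+2}c+2x^{a+1}(g+g').$$
Hence $x^a$ divides $g+g'$ in $R_0$. Since $R/(z)=R/(x-y)$ is a quotient of
$R_0$, we get $g+g'\in(x^a,z)$ in $R$.

Restriction to $V$ gives, in $R$,
$$0=(xy)^{a+1}c+x^{a+1}g+y^{a+1}\tau g.$$
So $y^{a+1}$ divides $g$. As $x\equiv y\pmod z$, it follows that $g'$ and
$\tau g'$ lie in $(x^a,z)$. Therefore $xg'\in(y^{a+1},z)$ and
$x\,\tau g'\in(x^{a+1},z)$.

Finally, restriction to $V'$ gives, in $R$,
$$z^k=(xy)^{a+1}c+x^{a+1}g'+y^{a+1}\tau g'.$$
Multiplying by $x$, we obtain
$$xz^k=(xy)^{a+1}c_0+z\,(x^{a+1}c_1+y^{a+1}c_2)$$
for some $c_i\in R$. The prime $z$ does not divide $xy$, so it divides $c_0$.
Cancelling it gives $xz^{k-1}\in(x^{a+1},y^{a+1})$. Hence
$z^{k-1}\in(x^a,y^{a+1})$, contrary to Lemma~\ref{davis}.
\end{proof}

\section{Outside the metastable range}\label{beyond}

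\subsection{Smooth embeddings in $\R^{23}$}

We recall the smoothing theory of Haefliger and of Rourke and
Sanderson~\cite{H66,H67,RS}. Let $B\PL_q$ classify block bundles of rank $q$,
and let $X_q$ be the homotopy pull-back of $B\PL_q\to B\PL\leftarrow BO$. Let
$G_q$ be the monoid of self-equivalences of $S^{q-1}$. Assume $q\ge3$.

A Euclidean PL embedding $f$ of a closed smooth manifold $M$, of codimension
$q$, has a normal block bundle. Stably this is identified with the normal
vector bundle of $M$, which gives a map $n_f\colon M\to X_q$. We need three
facts.
\begin{itemize}
\item[(i)] If $n_f$ lifts to $BO_q$, then $M$ embeds smoothly in codimension
$q$.
\item[(ii)] The group $\pi_{i+1}(X_q,BO_q)$ is Haefliger's group of knots
$S^i\subset S^{i+q}$. It vanishes for $i<2q-3$.
\item[(iii)] For $s\ge q$, the fiber $\PL_s/\PL_q$ of $X_q\to X_s$ is naturally
equivalent to $G_s/G_q$.
\end{itemize}

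\begin{lemma}\label{knots}
The group $\pi_i(X_8,BO_8)$ is zero for $i\le13$ and for $i=15$. For $i=14$ it
is $\Z/2$, and the composite
$$\pi_{14}(G_9/G_7)\to\pi_{14}(G_9/G_8)\to\pi_{14}(X_8)\to\pi_{14}(X_8,BO_8)$$
is onto.
\end{lemma}

\begin{proof}
Compare the fibrations $BO_8\to BO_9$ and $X_8\to X_9$. By (ii) and (iii), the
map $\pi_i(G_9/G_8,O_9/O_8)\to\pi_i(X_8,BO_8)$ is bijective for $i\le14$ and
surjective for $i=15$. Let $K\subset G_9$ consist of the self-equivalences of
$S^8$ that fix a pole. Evaluation at the pole, $G_9/G_8\to S^8$, has fiber
$K/G_8$ and is a homeomorphism on $O_9/O_8$. Thus
$$\pi_i(G_9/G_8,O_9/O_8)\cong\pi_i(K,G_8).$$

Octonion multiplication gives a section of $G_8\to S^7$, and its Hopf
construction is the Hopf map $S^{15}\to S^8$. So, for $i\ge1$,
$$\pi_i(G_8)=\pi_{i+7}(S^7)\oplus\pi_i(S^7),\qquad
\pi_i(K)=\pi_{i+8}(S^8)=\pi_{i+7}(S^7)\oplus\pi_{i+8}(S^{15}).$$
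Up to signs, the map between these groups is the identity on the first summand
and the eightfold suspension on the second. By~\cite{Toda}, that suspension is
bijective for $i\le13$, is an injection $\Z/120\to\Z/240$ for $i=14$, and is
surjective for $i=15$.

This gives the stated groups. It also shows that the generator for $i=14$ comes
from $\pi_{14}(K)$. It therefore comes from $\pi_{14}(G_9)$, and so from
$\pi_{14}(G_9/G_7)$.
\end{proof}

The modification used below is a connected sum along a circle with a knotted
torus. Sums of this kind, and the special behavior of knotted tori in the Hopf
invariant one dimensions, appear in Skopenkov's work on isotopy
classification~\cite{Sk2}.

\begin{proof}[Proof of Theorem~\ref{smoothing}]
Let $f\colon M\to\R^{23}$ be a PL embedding. By Lemma~\ref{knots}, the only
obstruction to lifting $n_f$ is a class $o(f)\in H^{14}(M;\F)$. Represent its
Poincar\'e dual by an embedded circle. Since $M$ is orientable, this circle has
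a neighborhood $D^{14}\times S^1$.

The pair $(D^{14}\times S^1,\partial)$ is $13$-connected, so all PL embeddings
of $D^{14}\times S^1$ in $\R^{23}$ are ambient isotopic
(\cite[Chapter~X]{Hudson}). We may thus assume that $f$ restricts to the
standard inclusion
$$D^{14}\times0\times S^1\subset\R^{14}\times\R^7\times\R^2.$$
Let $D^2\subset\R^2$ be a disk with $S^1$ in its interior. As $15+2<23$, general
position moves the rest of $f(M)$ off $0\times0\times D^2$. After shrinking
$D^{14}$, we obtain a box $D^{14}\times D^7\times D^2$ that meets $f(M)$ exactly
in $D^{14}\times0\times S^1$.

Choose $\theta\in\pi_{14}(\PL_9/\PL_7)=\pi_{14}(G_9/G_7)$ with nonzero image in
$\pi_{14}(X_8,BO_8)$. It is represented by a block bundle $\zeta$ of rank $7$
over $D^{14}$, with total space $|\zeta|$, together with a trivialization
$$\varphi\colon|\zeta|\times D^2\longrightarrow D^{14}\times D^7\times D^2.$$
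Near $\partial D^{14}$, $\zeta$ is the product bundle and $\varphi$ is the
identity. Regard $D^{14}$ as the zero section of $\zeta$. Define $f'$ to be
$\varphi$ on $D^{14}\times S^1$ and $f$ elsewhere. This is again a PL embedding
of $M$.

The maps $n_f$ and $n_{f'}$ agree outside $D^{14}\times S^1$, and $n_f$ is
constant on $D^{14}\times S^1$. There $f'$ extends to the embedding
$\varphi|_{D^{14}\times D^2}$, whose normal block bundle is the pull-back of
$\zeta$, stably trivialized by $\varphi$. So on $D^{14}\times S^1$ the map
$n_{f'}$ is, up to homotopy relative to the boundary, the composite
$$D^{14}\times S^1\longrightarrow D^{14}/\partial D^{14}\longrightarrow X_8$$
of the projection with the image of $\theta$. The two obstruction cocycles
therefore differ exactly on the cell $D^{14}\times\mathrm{pt}$. Hence
$o(f')-o(f)$ is Poincar\'e dual to the circle, and $o(f')=0$. Now apply (i).
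\end{proof}

\subsection{The case $r=7$}

It was known that $L(7)\in\{9,10\}$ and $E(7)\ge9$; see~\cite{DGL}. To determine
$L(7)$ we use the stable cohomotopy Euler class, an approach proposed
in~\cite{G11}. For a vector bundle $W$ over a finite complex $X$, this is a class
$\chi(W)$ in the twisted stable cohomotopy group $\pi^W(X)$. If
$\dim X\le2\,\mathrm{rank}\,W-3$, it vanishes exactly when $W$ has a nowhere
zero section~\cite{Crabb}. As usual, $\eta$ and $\nu$ denote the Hopf classes.

\begin{lemma}\label{hopf}
The complement of a projective line in $\P^7$ embeds in $\R^9$.
\end{lemma}

\begin{proof}
This complement is the total space of $2\xi$ over $\P^5$. So it suffices to find
$2\xi$ in the normal bundle of an embedding $\P^5\subset S^9$. We take Hopf's
embedding $[p]\mapsto p^2/|p^2|$, where $p\in\C^3$ is a complex polynomial of
degree at most two. Its normal space at $[p]$ is $\C^5/p\,\C^3$. The normal
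bundle is thus pulled back from the bundle
$Q=\mathcal{O}^5/\mathcal{O}(-1)^3$ over $\C\P^2$, which has $c_1=3$ and $c_2=6$.

The Euler class of $Q(-1)$ in $\pi^{Q(-1)}(\C\P^2)=\Z$ is $6-3+1=4$. Hence the
Euler class of its pull-back $Q\otimes\xi$ is divisible by $4$. It lies in a
group of order at most $|H^4(\P^5;\Z)|\cdot|H^5(\P^5;\F)|=4$, so it is zero. A
nowhere zero section of $Q\otimes\xi$ gives a complex line subbundle
$\xi\otimes\C=2\xi$ of the normal bundle.
\end{proof}

\begin{lemma}\label{cohomotopy}
The stable cohomotopy groups $\pi^3(\P^5)$ and $\pi^2(\P^6)$ vanish.
\end{lemma}

\begin{proof}
Let $x$ generate $H^1(-;\F)$. In the Atiyah--Hirzebruch spectral sequence, the
relevant $d_2$ differentials are given by $\Sq^2$ and multiplication by $\eta$.
We have $\Sq^2x^2=x^4$ and $\Sq^2x^3=x^5$.

For $\pi^3(\P^5)$ the $E_2$ term is generated by $x^4\eta$ and $x^5\eta^2$, and
both are boundaries. For $\pi^2(\P^6)$ it is generated by $x^2$, $x^3\eta$,
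$x^4\eta^2$, and the generator $x^5\eta^3$ of $H^5(\P^6;\Z/24)=\Z/2$. The first
two support differentials and the last two are boundaries.
\end{proof}

\begin{proposition}\label{seven}
$L(7)=9$.
\end{proposition}

\begin{proof}
We have $L(7)\ge L(5)=9$ by~\cite{DGL}. Since $\dim B_7=13$, it suffices to show
that $\chi=\chi(9\lambda)$ vanishes on $B_7$. Let $A\subset B_7$ consist of the
pairs with a bisector in $\P^5$. We work up the filtration
$$A\subset A\cup B_6\subset B_7'\subset B_7.$$

Neither line of a pair in $A$ is orthogonal to $\R^6$. So the Gauss map of the
embedding in Lemma~\ref{hopf} shows that $\chi$ vanishes on $A$. Since
$A\cap B_6=B_6'$, Lemmas~\ref{strata} and~\ref{cohomotopy} give
$$\pi^{9\lambda}(A\cup B_6,A)=\pi^3(\P^5)=0,\qquad
\pi^{9\lambda}(B_7,B_7')=\pi^2(\P^6)=0.$$
Thus $\chi$ vanishes on $A\cup B_6$, and we need only show that it vanishes on
$B_7'$. By Lemma~\ref{strata}, $B_7'-(A\cup B_6)$ is an open $12$-cell, namely
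the total space of $\xi^\perp$ over $\P^6-\P^5$. So $\chi|_{B_7'}$ is a class
$j\nu$ supported on this cell, for some $j\in\Z/24$.

We claim that $j$ is even. Identify $\R^8$ with the octonions and $\R^7$ with
the imaginary octonions. For imaginary units $s,t$, let $\psi([s],[t])$ be the
pair of lines $\{[s+st],[s-st]\}$, whose bisectors are $[s]$ and $[st]$. This
defines a map $\psi\colon\P^6\times\P^6\to B_7'$ that is a homeomorphism over the
$12$-cell. The bundle $\psi^*\lambda$ is the Hopf bundle of the second factor.
Hence $9\psi^*\lambda$ has a nowhere zero section, and $\psi^*\chi=0$.

By Atiyah duality, this says that $j\nu$ is zero on the bottom cell of the Thom
spectrum of $9\psi^*\lambda-T(\P^6\times\P^6)$. If $j$ were odd, $\Sq^4$ would
then be nonzero on the Thom class. However, in terms of the generators $x,y$ of
$H^1(\P^6\times\P^6;\F)$, the total Stiefel--Whitney class is
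$$(1+x)^{-7}(1+y)^2=(1+x)(1+y^2),$$
so $w_4=0$. This proves the claim.

Finally, the class $j\nu$ comes from $\pi^{9\lambda}(B_7',B_6)$. The connected
manifold $Y=B_7'-B_6$ is the total space of $\xi^\perp$ over $\P^6$. It is
orientable, while $9\lambda$ is not orientable over it. So the Thom spectrum of
$9\lambda-TY$ has bottom homotopy group $\Z/2$, and even multiples of $\nu$
vanish on its bottom cell. By duality again, $\chi|_{B_7'}=0$.
\end{proof}

The next proof studies the complement of an embedding, in the tradition of
Massey~\cite{Massey} and Mahowald~\cite{Mahowald}.

\begin{proposition}\label{notnine}
$\P^7$ does not embed smoothly in $\R^9$.
\end{proposition}

\begin{proof}
Suppose that it does. The normal bundle is an orientable plane bundle with zero
Euler class, so it is trivial. Thus $\P^6\subset S^9$ has normal bundle
$\xi\oplus\R^2$. Let $C$ be the complement of a thin open tubular neighborhood of
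$\P^6$, and let $s\colon\P^6\to\partial C\subset C$ be the section given by a
trivial normal direction. The space $C$ is simply connected. By Alexander
duality, $H_2(C)=H_4(C)=\Z/2$ and $H_3(C)=0$.

\smallskip
\emph{Step 1: modulo $2$, $s^*$ is zero on $H^2(C)$ and nonzero on $H^4(C)$.}
Let $\Lambda\in H^8(\P^6\times\P^6;\Z)$ be the pull-back of a generator of
$H^8(S^8;\Z)$ under $(p,q)\mapsto(s(p)-q)/|s(p)-q|$. On $F_5$ this map is
homotopic to the equivariant Gauss map. The transfer
$H^8(S^8;\Z)\to H^8(\P^8;\Z)$ is onto. So the transfer of $\Lambda|_{F_5}$ is the
image of the generator of $H^8(\P^\infty;\Z)$ in $H^8(B_5;\Z)$. That image is
nonzero by~\cite[Theorem~3.3]{DGL}, and hence $\Lambda\neq0$.

The group $H^8(\P^6\times\P^6;\Z)$ has exponent $2$, so the mod $2$ reduction
$\sum_{i=2}^6\epsilon_ix^iy^{8-i}$ of $\Lambda$ is nonzero. It comes from a
sphere, so it is annihilated by $\Sq^1$ and $\Sq^2$. This forces
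$\epsilon_3=\epsilon_5=0$ and then $\epsilon_2=\epsilon_6=0$. Therefore
$\epsilon_4=1$. By Alexander duality, $s^*$ is nonzero on $H^i(C;\F)$ exactly
when $\epsilon_i=1$.

\smallskip
\emph{Step 2: the Hurewicz map $\pi_4(C)\to H_4(C)$ is zero.}
Let $b$ generate $H^2(C;\F)$. It is nonzero on a meridian, and $s^*b=0$. So
$b|_{\partial C}$ is pulled back from the Thom class $\Sigma x$ of
$\partial C/s(\P^6)=\Sigma\P^7$. The Pontryagin square of $\Sigma x$ is the
suspension of the Postnikov square $i_*(x^3)$, where $i\colon\Z/2\to\Z/4$ is the
inclusion. It is nonzero, since $x^3$ is not in the image of $\Sq^1$.

The map $\partial C\to\Sigma\P^7$ is injective in cohomology, because $s(\P^6)$
is a retract of $\partial C$. So the Pontryagin square of $b$ is a nonzero
element of $H^4(C;\Z/4)=\mathrm{Hom}(H_4(C),\Z/4)$. It vanishes on spherical
classes, and the assertion follows.

\smallskip
\emph{Step 3.} Whitehead's exact sequence~\cite{Whitehead}
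$$\pi_4(C)\to H_4(C)\to\Gamma(\Z/2)=\Z/4\to\pi_3(C)\to0$$
now shows that $\pi_3(C)=\Z/2$. It is generated by $\iota\eta$, where $\iota$
generates $\pi_2(C)$. By Step~1, $s$ is null-homotopic on $\P^2$, so it factors
through $\P^6/\P^2$. Let $\beta\in\pi_3(C)$ be the restriction to the bottom
cell. If $\beta=0$, then $s|_{\P^4}$ factors through $S^4$, which contradicts
Steps~1 and~2. So $\beta=\iota\eta$.

Since $\Sq^2x^3=x^5$, the class $\eta$ is zero on the bottom cell of
$\P^6/\P^2$. Hence $\iota\eta^2=0$. On the other hand, $C$ is a
Spanier--Whitehead dual of $\P^6$. As $8\xi$ is trivial over $\P^6$, this makes
$C$ stably equivalent to $\Sigma\P^6$. The class $\eta^2$ on the bottom cell of
$\P^6$ is stably nonzero, because the Kahn--Priddy map sends it to
$\eta^3\neq0$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
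By~(\ref{level}) and Theorem~\ref{axial}, $\TC^S(\P^r)-1=a_S(r)=L(r)$ for all
$r\ge2$. For $r\notin\{6,7,11,12,14,15\}$ we have $L(r)=E(r)$
by~\cite{GL,G11,DGL}. Theorem~\ref{lower} with $m=6$ gives $L(14)\ge23$.
Theorem~\ref{smoothing}, applied to Rees's PL embedding~\cite{Rees}, gives
$E(15)\le23$. Since $L$ and $E$ are nondecreasing and $L\le E$, both are equal to
$23$ for $r=14,15$. The case $r=7$ is given by Propositions~\ref{seven}
and~\ref{notnine}.
\end{proof}

Table~\ref{values} compares the resulting bounds with those recorded
in~\cite{G11,DGL}. The column $r=12$ uses Theorem~\ref{lower} with $m=5$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$r$ & $7$ & $12$ & $14$ & $15$\\ \hline
$L(r)$, earlier & 9--10 & 18--21 & 22--23 & 22--23\\
$L(r)=a_S(r)$, this paper & 9 & 19--21 & 23 & 23\\ \hline
$E(r)$, earlier & 9--12 & 18--21 & 22--23 & 23--24\\
$E(r)$, this paper & 10--12 & 19--21 & 23 & 23\\ \hline
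\end{tabular}
\caption{Bounds for $L(r)=\TC^S(\P^r)-1$ and for $E(r)$}\label{values}
\end{table}

We have not decided whether $L(r)=E(r)$ for $r=6,11,12$. For $r=12$ the PL
version does follow. By Skopenkov's theorem~\cite[Theorem~5.5]{Sk1}, a closed
connected PL $r$-manifold whose deleted product maps equivariantly to $S^{n-1}$
has a PL embedding in $\R^n$, provided that $2n\ge3r+2$ and $n\ge r+3$. Since
$L(12)\ge19$, the number $\TC^S(\P^{12})-1$ is the PL embedding dimension of
$\P^{12}$.

\end{document}
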